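\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\ii}{\mathbf i}
\newcommand{\Inv}{\operatorname{Inv}}

\title{Wiener Indices of Highest Weight Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Defant, F\'eray, Nadeau, and Williams computed the Wiener indices of minuscule lattices and asked about general crystal graphs. We answer their question asymptotically for every simple Lie algebra and every dominant weight $\lambda$: the distance between two random vertices of $B(n\lambda)$, divided by $n$, converges in distribution and in moments, and the limiting mean is computable. The proof shows that any two vertices of a crystal are joined by an almost shortest path whose number of turns is bounded independently of the highest weight. We also find an explicit Brownian limit law for crystals of tableaux with long columns, and an exact formula in type $A_2$.
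\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Wiener indices of minuscule lattices}
Let $G$ be a finite connected graph with graph distance $d$. Its \emph{Wiener index} is $d(G)=\sum_{p,q}d(p,q)$, summed over ordered pairs of vertices. Thus $d(G)/|G|^2$ is the mean distance between two independent uniform vertices. For the noncrossing partition lattice $\mathrm{NC}(n)$, F\'eray and Th\'evenin \cite{FT} proved that this mean is asymptotic to a constant times $n$. Starting from that result, Defant, F\'eray, Nadeau, and Williams \cite{DFNW} found exact formulas and Brownian limit laws for minuscule lattices. Their type $A$ formula was later applied by Bourn and Erickson \cite{BE}.

Minuscule lattices are the simplest examples of crystal graphs. Let $\g$ be a complex simple Lie algebra with Weyl group $W$, simple roots $\alpha_i$, positive roots $\Phi^+$, fundamental weights $\omega_i$, and $\rho=\sum_i\omega_i$. For a dominant integral weight $\lambda$, the \emph{crystal} $B(\lambda)$ indexes a basis of the irreducible representation of highest weight $\lambda$. It carries partially defined operators $f_i$ with inverses $e_i$, and we make it an undirected graph by joining $b$ to $f_ib$. We write $D(\lambda)$ for the distance between two independent uniform vertices of $B(\lambda)$.

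The last open problem of \cite{DFNW} asks for the Wiener indices of these graphs. We know of no earlier result on it beyond the crystals whose graphs are minuscule lattices. The difficulty is that the distance is no longer the size of a symmetric difference. One can still identify $B(n\lambda)$ with the lattice points of a dilated polytope, but two points whose coordinates differ by $O(1)$ may then be at graph distance of order $n$ (Example~\ref{ex:far}).

\subsection{Geodesics in crystals}
Put $f_i^{-m}=e_i^m$. A path from $b$ to $b'$ has \emph{at most $K$ runs} if it has the form
\[b'=f_{j_K}^{m_K}\cdots f_{j_1}^{m_1}\,b,\qquad m_1,\dots,m_K\in\Z.\]
Its length is $\sum_a|m_a|$. Let $d_K(b,b')$ be the least length of such a path. Our main structural result says that a bounded number of runs is almost optimal.

\begin{theorem}\label{thm:runs}
There is a constant $C=C(\g)$ such that, for $0<\epsilon\le1$ and $K\ge C\epsilon^{-3|\Phi^+|}$,
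\[d(b,b')\le d_K(b,b')\le(1+\epsilon)\,d(b,b')\]
for every dominant integral weight $\lambda$ and all $b,b'\in B(\lambda)$.
\end{theorem}

Approximating geodesics by boundedly many dilated pieces is a familiar idea for periodic metrics and nilpotent groups \cite{Bur,Pan,Sto}. A crystal has no comparable transitive symmetry, and we use an induction on words in its place. The proof takes place in tensor products of Kashiwara's elementary crystals \cite{Kas93,NZ}, and it uses Nakashima's braid-type isomorphisms \cite{NakB}. The closest earlier result is the theorem of Kanakubo and Nakashima \cite{KN} that these tensor products are connected for reduced words. The lattice of translations used below also appears in their work.

\subsection{Large highest weights}
For $\lambda$ in the closed real dominant chamber, let $\Phi_\lambda=\{\beta\in\Phi^+:\langle\lambda,\beta^\vee\rangle>0\}$. The basic case of the next theorem is $\lambda_n=n\lambda$ with $\lambda$ integral.

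\begin{theorem}\label{thm:limit}
Let $\lambda\ne0$ be a real dominant weight. Let $\lambda_n$ be dominant integral weights such that $\lambda_n/n\to\lambda$, and $\langle\lambda_n,\alpha_i^\vee\rangle=0$ whenever $\langle\lambda,\alpha_i^\vee\rangle=0$. Then $D(\lambda_n)/n$ converges in distribution and in moments to a bounded random variable whose law depends only on $\lambda$. Its mean $\kappa(\lambda)$ is positive, and
\[d(B(\lambda_n))\sim\kappa(\lambda)\Bigg(\prod_{\beta\in\Phi_\lambda}\frac{\langle\lambda,\beta^\vee\rangle}{\langle\rho,\beta^\vee\rangle}\Bigg)^{2}n^{2|\Phi_\lambda|+1}.\]
For integral $\lambda$, there is an algorithm that computes $\kappa(\lambda)$ to any prescribed accuracy.
\end{theorem}

The generating function of the Wiener indices of rectangles is rational \cite{DFNW}. Up to an arbitrarily small relative error, the same holds for the crystals of any fixed $\g$.

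\begin{corollary}\label{cor:rational}
For every $\epsilon>0$ there is a piecewise quasi-polynomial $Q_\epsilon$ such that, for all dominant integral $\lambda$,
\[d(B(\lambda))\le Q_\epsilon(\lambda)\le(1+\epsilon)\,d(B(\lambda)).\]
The multivariate series $\sum_\lambda Q_\epsilon(\lambda)z^\lambda$ is rational.
\end{corollary}

\subsection{Large rank}
The limit laws of \cite{DFNW} concern a different regime, in which the rank grows. For $\g=\mathfrak{sl}_n$, the vertices of $B(\lambda)$ are the semistandard tableaux of shape $\lambda$ with entries in $[n]$. The minuscule case is that of a single column.

Fix $k\ge1$ and reals $1=\theta_0>\theta_1>\dots>\theta_k>\theta_{k+1}=0$. Put $p_c=\theta_c-\theta_{c+1}$ and $v_j=\theta_j(1-\theta_j)$. Let $Z_1,\dots,Z_k$ be independent Brownian bridges on $[0,1]$, and set
\[Y_j=\sqrt{v_j}\,Z_j,\qquad Y_0=Y_{k+1}=0,\qquad X_c=Y_c-Y_{c+1}\quad(0\le c\le k).\]

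\begin{theorem}\label{thm:rank}
Let $\lambda^{(n)}$ be a partition with $k$ columns, of heights $h_j=\theta_jn+o(n)$, viewed as a weight of $\mathfrak{sl}_n$. Then $n^{-3/2}D(\lambda^{(n)})$ converges in distribution and in moments to
\[\sqrt2\sum_{0\le c<c'\le k}(c'-c)\int_0^1\big|p_cX_{c'}(t)-p_{c'}X_c(t)\big|\,dt.\]
\end{theorem}

\begin{corollary}\label{cor:rank}
In the same setting,
\[\frac{d(B(\lambda^{(n)}))}{|B(\lambda^{(n)})|^2}\sim\frac{\sqrt\pi}{4}\,n^{3/2}\sum_{0\le c<c'\le k}(c'-c)\,\sigma_{cc'},\]
where $\sigma_{cc'}^2=p_c^2(v_{c'}+v_{c'+1})+p_{c'}^2(v_c+v_{c+1})+2p_cp_{c'}v_{c'}\mathbf 1_{c'=c+1}$.
\end{corollary}

For $k=1$ these are the asymptotic results of \cite{DFNW} on rectangles. The proof uses an exact formula, valid in all types, for the distance between two extremal vertices (Proposition~\ref{prop:extremal}).

\begin{example}
For two columns of heights about $2n/3$ and $n/3$, the mean distance is asymptotic to $\frac{\sqrt\pi}{18}(2+\sqrt{10})\,n^{3/2}$.
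\end{example}

\subsection{Type $A_2$}
For $\mathfrak{sl}_3$, the structure theorem of Danilov, Karzanov, and Koshevoy \cite{DKK} leads to an exact answer.

\begin{theorem}\label{thm:A2}
For $\g=\mathfrak{sl}_3$, the Wiener index of $B(a\omega_1+b\omega_2)$ is $w(a+1,b+1)+w(b+1,a+1)$, where
\[w(A,B)=\tfrac1{30}AB(A^2-1)\big(6A^2B+10AB^2+5B^3+B-2A^2-2\big).\]
Hence, for $a,b>0$,
\[\kappa(a\omega_1+b\omega_2)=\frac{2(2a^2+3ab+2b^2)}{5(a+b)}\qquad\text{and}\qquad\kappa(a\omega_1)=\frac{8a}{15}.\]
\end{theorem}

For instance, $B(2\omega_1+\omega_2)$ has $15$ vertices and Wiener index $628=4\cdot157$, so one should not expect product formulas. Also, $\kappa$ is discontinuous at the walls of the chamber, so the vanishing condition in Theorem~\ref{thm:limit} cannot be dropped.

\section{Lattice models}\label{sec:models}

We use Kashiwara's convention for tensor products. To apply $e_i$ or $f_i$, write for each factor as many signs $-$ as the number of times $e_i$ can be applied to it, followed by as many signs $+$ as the number of times $f_i$ can be applied to it. Then cancel pairs $+-$ repeatedly. The operator $e_i$ acts on the factor of the rightmost remaining $-$, and $f_i$ acts on the factor of the leftmost remaining $+$.

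\subsection{The graph of a word}
Let $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. Let $\ii=(i_1,\dots,i_N)$ be any word in the indices of the simple roots. We call $i_k$ the \emph{color} of position $k$. For $x\in\Z^N$ put
\[t_k(x)=x_k+\sum_{l<k}a_{i_ki_l}x_l,\qquad\|x\|=\max_k|t_k(x)|.\]
The map $x\mapsto(t_1(x),\dots,t_N(x))$ is a unitriangular automorphism of $\Z^N$, so we may use the $t_k$ as coordinates.

For a color $i$ occurring in $\ii$, consider the positions at which $t_k(x)$ is minimal among positions of color $i$. The operator $f_i$ adds $1$ to $x_k$ at the leftmost of them, and $e_i$ subtracts $1$ from $x_k$ at the rightmost. When $f_i$ acts at position $k$, it adds $1$ to $t_k$, adds $a_{i_li}$ to $t_l$ for $l>k$, and fixes the earlier $t_l$. Since $a_{ii}=2$, the operators $e_i$ and $f_i$ are mutually inverse.

We write $\Z_\ii$ for the resulting graph on $\Z^N$, and we define $d$ and $d_K$ on it as before. It is the graph of the tensor product $B_{i_N}\otimes\dots\otimes B_{i_1}$ of elementary crystals \cite{Kas93,NZ}. (The function $\sigma_k$ of \cite{NZ} is $\sum_la_{i_ki_l}x_l-t_k$.)

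Define the \emph{spread} of $x$, and a sublattice of $\Z^N$, by
\[s(x)=\max\{t_k(x)-t_l(x):i_k=i_l\},\qquad L=\{x\in\Z^N:s(x)=0\}.\]

\begin{lemma}\label{lem:basic}
The following hold in $\Z_\ii$.
\begin{enumerate}
\item One step changes each $t_k$ by at most $3$.
\item Translations by elements of $L$ commute with all operators. For every $x$ there is $v\in L$ with $\|x-v\|\le s(x)$.
\item The map $(x,m)\mapsto f_i^mx$, for $m\ge0$, is piecewise linear. It is Lipschitz in $x$ with a constant independent of $m$.
\item We have $f_i^{cm}(cx)=c\,f_i^m(x)$ for all integers $c\ge0$ and $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the definitions. For (3), cut the positions of color $i$ into a nonempty left part and a nonempty right part, and let $\mu_-$ and $\mu_+$ be the minima of $t_k(x)$ on them. Then $f_i$ acts in the right part exactly when $\mu_+<\mu_-$. In that case it raises $\mu_+$ by $1$ and fixes $\mu_-$. Otherwise it raises $\mu_-$ by $1$ and $\mu_+$ by $2$. So the number of the first $m$ steps that act in the right part is
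\begin{equation}\label{eq:power}
\min\big(m,\max(\mu_--\mu_+,0)\big).
\end{equation}
These numbers, for all cuts, together with $m$, determine $f_i^mx-x$ linearly. This gives (3), and (4) for $m\ge0$. Inverting gives (4) for $m<0$.
\end{proof}

By (4), a path from $x$ to $x'$ can be \emph{dilated} to a path from $cx$ to $cx'$, which is $c$ times as long and has no more runs. This is a form of Kashiwara's similarity of crystals \cite{Kas96}.

Let $\Gamma\subset\R^N$ be the cone of vectors $z$ with nonnegative coordinates such that $t_l(z)\ge t_k(z)$ whenever $l<k$ and $i_l=i_k$. For $z\in\Gamma\cap\Z^N$ put $F_z=f_{i_N}^{z_N}\cdots f_{i_1}^{z_1}$. Then
\begin{equation}\label{eq:F}
F_z(0)=z.
\end{equation}
Indeed, consider the point $(z_1,\dots,z_{k-1},m,0,\dots,0)$ with $0\le m<z_k$. There, $t_l>t_k$ for the earlier positions $l$ of color $i_k$, and $t_l=t_k+m$ for the later ones. So $f_{i_k}$ acts at position $k$.

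Suppose that $\ii$ is reduced, and define
\[z^\circ_k=\langle s_{i_{k-1}}\cdots s_{i_1}\rho,\alpha_{i_k}^\vee\rangle,\]
where the $s_i$ are the simple reflections. These integers are positive, because $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ is a positive root. Since $s_{i_{k-1}}\cdots s_{i_1}\rho=\rho-\sum_{l<k}z^\circ_l\alpha_{i_l}$, we have $t_k(z^\circ)=1$ for all $k$. Thus $z^\circ\in\Gamma\cap L$.

The next lemma is a quantitative form of the connectedness theorem of \cite{KN}.

\begin{lemma}\label{lem:connect}
If $\ii$ is reduced, then any $x\in\Z^N$ and $v\in L$ are joined by a path with at most $2N$ runs and length $O(\|x-v\|)$. The implied constant depends only on $\ii$.
\end{lemma}

\begin{proof}
By translation, assume $v=0$. A small perturbation of $z^\circ$ has positive coordinates and satisfies $t_1>\dots>t_N$. So $\Gamma$ has nonempty interior, and we fix an integer point $z$ in that interior. By \eqref{eq:F} and Lemma~\ref{lem:basic}(3),
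\[\|F_{cz}(x)-cz\|=\|F_{cz}(x)-F_{cz}(0)\|\le C_1\|x\|\]
for all integers $c\ge0$, with $C_1$ independent of $c$. Take $c=C_2\|x\|$ for a sufficiently large integer constant $C_2$. Then $z'=F_{cz}(x)$ lies in $\Gamma$, and $\|z'\|=O(\|x\|)$. Follow $F_{cz}$ from $x$ to $z'$, and then $F_{z'}^{-1}$ from $z'$ to $0$.
\end{proof}

\begin{lemma}\label{lem:nonreduced}
If $\ii$ is not reduced, there are a word $\ii'$ of length $N-1$ with the same colors and a map $\pi:\Z_\ii\to\Z_{\ii'}$ that commutes with all operators and is injective on each connected component.
\end{lemma}

\begin{proof}
Words that differ by a braid move give isomorphic crystals \cite{NakB}; see also \cite[Section 3.4]{KN}. By Tits's word property \cite[Theorem 3.3.1]{BB}, we may therefore assume that $i_k=i_{k+1}$ for some $k$. Let $\ii'$ be obtained by merging these two positions. In $t$-coordinates, let $\pi$ replace the pair $(t_k,t_{k+1})$ by its minimum. The description of the operators in $t$-coordinates shows that $\pi$ commutes with them.

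We have $t_{k+1}-t_k=x_k+x_{k+1}$. So $f_{i_k}$ acts at $k$ only if $x_k\ge-x_{k+1}$, and at $k+1$ only if $x_k<-x_{k+1}$. Hence $c(x)=\min(x_k,-x_{k+1})$ is constant on each component. Finally,
\[\min(t_k,t_{k+1})=\sum_{l<k}a_{i_ki_l}x_l+(t_{k+1}-t_k)+c(x).\]
The sum on the right is determined by $t_1,\dots,t_{k-1}$. Thus $\pi(x)$ and $c(x)$ determine $t_{k+1}-t_k$, and therefore $x$.
\end{proof}

\subsection{An isometric embedding}
Now let $\ii$ be a reduced word for the longest element of $W$, so that $N=|\Phi^+|$. Write $u_\lambda$ for the highest weight vertex of $B(\lambda)$. We use two known facts about polyhedral realizations.
\begin{itemize}
\item[(R1)] There is an injection $\Psi_\lambda:B(\lambda)\to\Z_\ii$ with $\Psi_\lambda(u_\lambda)=0$ and $\Psi_\lambda(f_ib)=f_i\Psi_\lambda(b)$ whenever $f_ib$ is defined \cite{Kas93,NZ,NakA}.
\item[(R2)] The pairs $(\lambda,\Psi_\lambda(b))$, for $\lambda$ dominant integral and $b\in B(\lambda)$, are the integer points of a rational polyhedral cone \cite{BZ,BK}; see also \cite[Section 3]{Fuj}. In particular, the image of $B(n\lambda)$ is $n\Delta_\lambda\cap\Z^N$ for a rational polytope $\Delta_\lambda$.
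\end{itemize}

\begin{proposition}\label{prop:isometry}
The map $\Psi_\lambda$ preserves $d$ and every $d_K$. If $\nu$ is dominant integral, then the image of $B(\lambda)$ is contained in the image of $B(\lambda+\nu)$.
\end{proposition}

\begin{proof}
The map $b\mapsto b\otimes u_\nu$ takes $B(\lambda)$ into the component $B(\lambda+\nu)$ of $B(\lambda)\otimes B(\nu)$. It commutes with $f_i$ whenever $f_ib$ is defined, which gives the second statement.

By (R1), every path in $B(\lambda)$ gives a path in $\Z_\ii$ with the same sequence of operators. Conversely, suppose that a sequence of $\ell$ operators takes $\Psi_\lambda(b)$ to $\Psi_\lambda(b')$. It suffices to show that a subsequence takes $b$ to $b'$.

Fix $M>\ell$. Let $u$ and $\bar u$ be the highest and lowest vertices of $B(\rho)$, and put
\[\iota(b)=\bar u^{\otimes M}\otimes b\otimes u^{\otimes M}.\]
For each color, $\bar u$ contributes a single $-$ and $u$ contributes a single $+$. Hence $\iota(f_ib)=f_i\iota(b)$ whenever $f_ib$ is defined. The operator $F_{Mz^\circ}$ takes the highest vertex of $B(M\rho)$ to the lowest, through extremal vertices. So it takes $u^{\otimes M}\otimes u_\lambda\otimes u^{\otimes M}$ to $\iota(u_\lambda)$. It follows that $\iota$ maps into the component $B(\lambda+2M\rho)$. By \eqref{eq:F} and Lemma~\ref{lem:basic}(2),
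\begin{equation}\label{eq:shift}
\Psi_{\lambda+2M\rho}(\iota(b))=\Psi_\lambda(b)+Mz^\circ.
\end{equation}

Suppose that a tensor begins with $j\ge1$ copies of $\bar u$ and ends with $j$ copies of $u$. The signs of these factors are never cancelled. So every $e_i$ and $f_i$ is defined on this tensor and leaves the outer $j-1$ factors on each side unchanged. Our sequence of $\ell$ operators can therefore be applied to $\iota(b)$. By \eqref{eq:shift} and (R1), the result is $\iota(b')$. The operators that act on the middle factor form the required subsequence.
\end{proof}

\section{Proof of Theorem~\ref{thm:runs}}

By Proposition~\ref{prop:isometry}, it suffices to prove the following statement. The induction requires it for all words, reduced or not.

\begin{proposition}\label{prop:runs}
For every word $\ii$ of length $N\ge1$ there is a constant $C$ with the following property. If $0<\epsilon\le1$ and two vertices of $\Z_\ii$ are joined by a path of length $\ell$, then they are joined by a path of length at most $(1+\epsilon)\ell$ with at most $C\epsilon^{-3N}$ runs.
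\end{proposition}

The idea is that far from $L$ some position is inactive, so the word can be shortened. Near $L$, pieces of the path can be translated, reordered, and dilated.

\begin{proof}
We use induction on $N$. For $N=1$ the graph is a line. If $\ii$ is not reduced, project the path by the map $\pi$ of Lemma~\ref{lem:nonreduced}, replace it using the induction hypothesis, and apply the new sequence of operators to the original starting point. The endpoint is correct because $\pi$ is injective on components.

Assume from now on that $\ii$ is reduced. Fix $0<\delta<1$. Implied constants depend only on $\ii$. Let $K_0=O(\delta^{-3(N-1)})$ be a number of runs that gives accuracy $\delta$ for all subwords of $\ii$ of length $N-1$. We will replace a path $x(0),\dots,x(\ell)$ by a path with the same endpoints, $O(\delta^{-3}K_0)$ runs, and length at most $(1+O(\delta))\ell$. Taking $\delta$ to be a small multiple of $\epsilon$ then finishes the proof.

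\smallskip
\emph{Step 1: short segments.} Suppose that $y$ and $y'$ are joined by a path of length $m\ge1$. We claim:
\begin{itemize}
\item[(a)] if $s(y)>12m$, they are joined by a path with at most $K_0$ runs and length at most $(1+\delta)m$;
\item[(b)] if $s(y)\le12m$, they are joined by a path with at most $4N$ runs and length $O(m)$.
\end{itemize}

For (a), choose positions $k,l$ of the same color with $t_k(y)-t_l(y)>12m$. By Lemma~\ref{lem:basic}(1), we have $t_k>t_l$ on the ball of radius $2m$ about $y$. No operator acts at position $k$ on this ball, so the $k$th $x$-coordinate is constant there. Let $\ii'$ be $\ii$ with position $k$ deleted, and let $\pi:\Z_\ii\to\Z_{\ii'}$ forget the coordinate $t_k$. On the ball, $\pi$ commutes with all operators. It is also injective there, because the $k$th $x$-coordinate and the other $t$-coordinates determine a point. Project the path, replace it by induction, and lift it back from $y$. The lifted path has length at most $2m$, so it stays in the ball and ends at $y'$.

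For (b), choose $v\in L$ with $\|y-v\|\le12m$. Then $\|y'-v\|\le15m$, and we apply Lemma~\ref{lem:connect} twice.

\smallskip
\emph{Step 2: cutting the path.} For $u\in\{0,\dots,\ell\}$ put $r(u)=(s(x(u))+1)/\delta$. Examine the times $u$ in order of nondecreasing $r(u)$. Mark $u$ unless an already marked time lies at distance less than $r(u)$ from it. Let $u_0<\dots<u_p$ be the marked times. By construction,
\begin{align}
u_j-u_{j-1}&\ge\max\big(r(u_{j-1}),r(u_j)\big)&&(1\le j\le p),\label{eq:separated}\\
\min_j|u-u_j|&<r(u)&&(0\le u\le\ell).\label{eq:covered}
\end{align}
The marked times cut the path into an initial piece, $p$ inner pieces, and a final piece. The initial and final pieces may have length zero.

\smallskip
\emph{Step 3: simplifying one piece.} We claim that a piece of length $m$ can be replaced by a path with the same endpoints, $O(\delta^{-2}K_0)$ runs, and length at most $(1+O(\delta))m$.

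If $m\le100\delta^{-2}$, keep the piece. Otherwise cut it into $O(\delta^{-2})$ segments, each of length at most $\delta^2m/25$. Suppose that a segment starts at a time $u$ at distance at least $\delta m$ from both ends of the piece. Then \eqref{eq:covered} gives
\[s(x(u))>\delta^2m-1>12\cdot\delta^2m/25,\]
so (a) applies to it. The other segments have total length $O(\delta m)$, and (a) or (b) applies to each of them. This proves the claim, and it completes the proof when $p=0$.

\smallskip
\emph{Step 4: combining the inner pieces.} Assume $p\ge1$ and put $m_j=u_j-u_{j-1}$. By Lemmas~\ref{lem:basic}(2) and~\ref{lem:connect}, each $x(u_j)$ is joined to some $v_j\in L$ by a \emph{link} with at most $2N$ runs and length $O(s(x(u_j)))$. By \eqref{eq:separated}, the links at both ends of the $j$th inner piece have length $O(\delta m_j)$. Attach these two links to the simplified piece, and translate by $-v_{j-1}$. We obtain a path $P_j$ from $0$ to $w_j=v_j-v_{j-1}\in L$, with $O(\delta^{-2}K_0)$ runs and length
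\[\ell_j\le(1+O(\delta))m_j.\]
The paths $P_j$ and their dilates can be translated by $L$, so they can be concatenated in any order.

Call $j$ \emph{long} if $m_j>\delta\ell$, and \emph{short} otherwise. There are at most $1/\delta$ long indices, and we keep their paths $P_j$. By Carath\'eodory's theorem for cones in $\R^{N+1}$, there are a set $J$ of at most $N+1$ short indices and reals $c_j\ge0$ such that
\[\sum_{j\text{ short}}(w_j,\ell_j)=\sum_{j\in J}c_j\,(w_j,\ell_j).\]
In place of all the short paths, use the paths $P_j$ for $j\in J$, dilated by $\lfloor c_j\rfloor$. This does not increase the total length. The missing displacement is
\[\sum_{j\text{ short}}w_j-\sum_{j\in J}\lfloor c_j\rfloor w_j=\sum_{j\in J}(c_j-\lfloor c_j\rfloor)w_j.\]
The left side shows that it lies in $L$. The right side shows that its norm is $O(\delta\ell)$, since $\|w_j\|\le3\ell_j$. Lemma~\ref{lem:connect} supplies this displacement with at most $2N$ runs and length $O(\delta\ell)$.

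We have joined $v_0$ to $v_p$ by a path with $O(\delta^{-3}K_0)$ runs and length at most $\sum_jm_j+O(\delta\ell)$. Adding the links at $u_0$ and $u_p$ and the simplified initial and final pieces gives the required path.
\end{proof}

\section{Proofs of Theorem~\ref{thm:limit} and Corollary~\ref{cor:rational}}

Fix a reduced word $\ii$ for the longest element of $W$. We identify each $B(\lambda)$ with its image in $\Z_\ii$. By Proposition~\ref{prop:isometry}, the distances in all these crystals are restrictions of a single function on $\Z^N\times\Z^N$.

A set or function is \emph{Presburger} if it is first-order definable in $(\Z,+,<)$. We use two standard results.
\begin{itemize}
\item[(P1)] For a Presburger function $\Z^m\to\Z$, there are an integer $q\ge1$ and a finite arrangement of rational affine hyperplanes such that, on each residue class modulo $q$ in each face of the arrangement, the function is affine with rational coefficients. These data can be computed from a defining formula. This follows from quantifier elimination; see \cite{Clu,Woo}.
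\item[(P2)] If a Presburger subset of $\Z_{\ge0}^r\times\Z_{\ge0}^m$ has finite fibers over $\Z_{\ge0}^r$, then the size of the fiber is a piecewise quasi-polynomial with a rational generating function \cite{Woo}.
\end{itemize}

By \eqref{eq:power}, the relation $x'=f_i^mx$ in the variables $(x,x',m)$ is Presburger. For fixed $K$ there are finitely many sequences of $K$ colors. Hence $d_K$, which is finite for $K\ge4N$ by Lemma~\ref{lem:connect}, is a Presburger function.

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
Choose $K$ as in Theorem~\ref{thm:runs}. Let $Q_\epsilon(\lambda)$ count the triples $(x,x',j)$ with $x,x'\in B(\lambda)$ and $1\le j\le d_K(x,x')$. Now apply (R2) and (P2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Every vertex of $B(\lambda_n)$ is within distance $O(n)$ of the highest vertex. So the variables $D(\lambda_n)/n$ are uniformly bounded, and convergence in distribution implies convergence in moments.

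First suppose that $\lambda$ is integral and $\lambda_n=n\lambda$. Since $0\in\Delta_\lambda$, the polytope $\Delta_\lambda$ is full-dimensional in its linear span. Let $\Lambda$ be the lattice of integer points in this span. Let $x_n,x_n'$ be independent uniform points of $n\Delta_\lambda\cap\Lambda$.

Fix $K\ge4N$, and apply (P1) to the restriction of $d_K$ to $\Lambda^2$, using a basis of $\Lambda$. By Riemann sums, the triple
\[\big(x_n/n,\ x_n'/n,\ (x_n,x_n')\bmod q\Lambda^2\big)\]
converges in distribution to $(x,x',\xi)$, where $x,x'$ are uniform in $\Delta_\lambda$, $\xi$ is a uniform residue class, and the three are independent. Translate the hyperplanes of (P1) so that they pass through the origin. Almost surely $(x,x')$ lies on none of them. So, with probability tending to $1$, the pair $(x_n,x'_n)$ lies on the same side of each hyperplane as of its translate. It follows that
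\begin{equation}\label{eq:DK}
d_K(x_n,x_n')/n\ \longrightarrow\ D_K(x,x',\xi)\qquad\text{in distribution},
\end{equation}
where, for each $\xi$, the function $D_K$ is linear with rational coefficients on each chamber of a rational central arrangement. Its mean $\kappa_K$ is a rational number, computable by integrating linear functions over rational polytopes.

Let $\phi:\R\to\R$ be bounded and Lipschitz, let $\epsilon>0$, and choose $K$ as in Theorem~\ref{thm:runs}. Uniformly in $n$,
\[\E\,\phi\big(d(x_n,x_n')/n\big)=\E\,\phi\big(d_K(x_n,x_n')/n\big)+O(\epsilon).\]
The first term on the right converges by \eqref{eq:DK}. As $\epsilon$ is arbitrary, the left side is a Cauchy sequence. Together with boundedness, this proves convergence in distribution. We also get
\[\kappa(\lambda)\le\kappa_K\le(1+\epsilon)\kappa(\lambda),\]
which gives the algorithm. Each step changes one coordinate by $1$, so $\kappa(\lambda)\ge\E\sum_k|x_k-x'_k|$. This is positive because $\Delta_\lambda$ is not a point.

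Now consider the general case, and fix $0<\eta<1$. Choose a rational dominant weight $\mu$ that vanishes on the same simple coroots as $\lambda$ and satisfies
\[(1-\eta)\langle\lambda,\alpha_i^\vee\rangle<\langle\mu,\alpha_i^\vee\rangle<\langle\lambda,\alpha_i^\vee\rangle\]
on the others. Choose $m\ge1$ with $m\mu$ integral, and put $\mu_n=\lfloor n/m\rfloor m\mu$. For large $n$ the weight $\lambda_n-\mu_n$ is dominant, so $B(\mu_n)$ is isometrically contained in $B(\lambda_n)$ by Proposition~\ref{prop:isometry}. Weyl's dimension formula gives
\[|B(\lambda_n)|\sim n^{|\Phi_\lambda|}\prod_{\beta\in\Phi_\lambda}\frac{\langle\lambda,\beta^\vee\rangle}{\langle\rho,\beta^\vee\rangle},\qquad\lim_{n\to\infty}\frac{|B(\mu_n)|}{|B(\lambda_n)|}\ge(1-\eta)^N.\]
So, for large $n$, the laws of $D(\lambda_n)/n$ and $D(\mu_n)/n$ are within $O(\eta)$ in total variation. The latter converges by the first case. Letting $\eta\to0$ shows that the former converges, to a law that depends only on $\lambda$. The same inclusion shows that its mean is positive. Multiplying the mean distance by $|B(\lambda_n)|^2$ gives the asymptotics of the Wiener index.
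\end{proof}

\section{Extremal vertices}

For $\mu\in W\lambda$, let $u_\mu$ be the unique vertex of $B(\lambda)$ of weight $\mu$. These vertices are called \emph{extremal}. Let $w_\mu$ be the shortest element of $W$ with $w_\mu\lambda=\mu$, and put $\Inv(\mu)=\{\beta\in\Phi^+:w_\mu\beta<0\}$.

\begin{proposition}\label{prop:extremal}
For all $\mu,\nu\in W\lambda$,
\[d(u_\mu,u_\nu)=\sum_{\beta\in\Inv(\mu)\vartriangle\Inv(\nu)}\langle\lambda,\beta^\vee\rangle.\]
\end{proposition}

\begin{proof}
Call the right side $\delta(\mu,\nu)$. It satisfies the triangle inequality. Passing from $w$ to $s_iw$ changes the sign of $w\beta$ for exactly one positive root $\beta$, and for this root $\langle\lambda,\beta^\vee\rangle=|\langle w\lambda,\alpha_i^\vee\rangle|$. The vertices $u_{w\lambda}$ and $u_{s_iw\lambda}$ are the ends of an $i$-string of that length. A reduced word for $w_\nu w_\mu^{-1}$ leads from $w_\mu$ to $w_\nu$, changing the sign of each root in $\Inv(\mu)\vartriangle\Inv(\nu)$ once and of no other positive root. Hence $d(u_\mu,u_\nu)\le\delta(\mu,\nu)$.

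For the lower bound, recall that $w_{s_i\gamma}=s_iw_\gamma$ whenever $s_i\gamma\ne\gamma$ (Deodhar's lemma). So $\delta(\gamma,s_i\gamma)=|\langle\gamma,\alpha_i^\vee\rangle|$ for all $\gamma\in W\lambda$. We use Littelmann's model of $B(\lambda)$ \cite{Lit,Kas96}. Its vertices are piecewise linear paths $\pi$ on $[0,1]$ with velocities $\pi'(t)\in W\lambda$, and $u_\gamma$ is the path of constant velocity $\gamma$. The operator $f_i$ applies $s_i$ to the velocity on a union of intervals on which $\langle\pi(t),\alpha_i^\vee\rangle$ increases, with total increase $1$. Therefore the function
\[\pi\longmapsto\int_0^1\delta(\mu,\pi'(t))\,dt\]
changes by at most $1$ along each edge. It equals $0$ at $u_\mu$ and $\delta(\mu,\nu)$ at $u_\nu$.
\end{proof}

Let $\g=\mathfrak{sl}_n$ and let $\lambda$ have $k$ columns. An extremal weight is a word $\mu\in\{0,\dots,k\}^n$ that rearranges $\lambda$. The tableau $u_\mu$ contains the entry $i$ in exactly its first $\mu_i$ columns. Thus the extremal tableaux are those whose columns are nested sets. The permutation $w_\mu$ keeps equal letters in order, so Proposition~\ref{prop:extremal} reads
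\begin{equation}\label{eq:keys}
d(u_\mu,u_\nu)=\sum_{0\le c<c'\le k}(c'-c)\,I_{cc'}.
\end{equation}
Here $I_{cc'}$ counts the pairs $(a,a')$ such that the $a$th letter $c$ and the $a'$th letter $c'$ appear in opposite orders in $\mu$ and $\nu$.

\section{Proof of Theorem~\ref{thm:rank} and Corollary~\ref{cor:rank}}

We show that a random tableau is close to an extremal one, and then we apply \eqref{eq:keys}. Throughout, $n$ is large, $m=\lceil(\log n)^2\rceil$, and $g=\min_cp_c>0$. Implied constants may depend on $k$ and the $\theta_j$.

\subsection{The columns of a random tableau}
Let $\PP_0$ be the law of independent uniform subsets $C_1,\dots,C_k$ of $[n]$ with $|C_j|=h_j$. Put $\eta_j(i)=|C_j\cap[i]|$. These sets are the columns of a semistandard tableau exactly on the event
\[E=\{\eta_1(i)\ge\dots\ge\eta_k(i)\text{ for all }i\}.\]
So a uniform tableau has law $\PP=\PP_0(\,\cdot\mid E)$. For an interval $J\subset[n]$, Hoeffding's inequality for sampling without replacement \cite{Hoe} gives
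\begin{equation}\label{eq:hoeffding}
\PP_0\Big(\big||C_j\cap J|-|J|h_j/n\big|\ge y\Big)\le2e^{-2y^2/|J|}.
\end{equation}

We first check that $\PP_0(E)$ is bounded below. By \eqref{eq:hoeffding}, the inequalities defining $E$ fail at $i$ with probability exponentially small in $i$. So there is a constant $M$ such that they hold for all $i\ge M$ with probability at least $1/2$. Condition on the sets $C_j\setminus[M]$. With probability at least $2^{-kM}$, every $C_j\cap[M]$ is an initial segment, and then the inequalities at $M$ imply those at $i<M$. Thus $\PP_0(E)\ge2^{-kM-1}$.

Let $G$ be the event that the deviation in \eqref{eq:hoeffding} is at most $\frac g{10}\max(|J|,m)$ for all $j$ and all intervals $J$. Under both $\PP_0$ and $\PP$, the probability that $G$ fails is smaller than every power of $1/n$. Since $h_j-h_{j+1}\ge0.9gn$, on $G$ we have, for $1\le j<k$,
\begin{equation}\label{eq:surplus}
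|C_j\cap J|-|C_{j+1}\cap J|\ge\begin{cases}0.7gm&\text{if }|J|\ge m,\\-0.2gm&\text{for every interval }J.\end{cases}
\end{equation}

Put $Y_j^{(n)}(t)=(\eta_j(\lfloor nt\rfloor)-th_j)/\sqrt n$.

\begin{lemma}\label{lem:bridges}
Under $\PP$, the processes $(Y_j^{(n)})_{j=1}^k$ converge jointly in distribution to $(Y_j)_{j=1}^k$. Each moment of $\sup_t|Y_j^{(n)}(t)|$ is bounded in $n$.
\end{lemma}

\begin{proof}
Let $E_m\supset E$ be the event that the inequalities hold for $i\le m$. By \eqref{eq:surplus}, we have $E_m\cap G\subset E$. So $\PP$ and $\PP_0(\,\cdot\mid E_m)$ are at total variation distance $o(1)$. The event $E_m$ depends only on the sets $C_j\cap[m]$. Given any values of these sets, the sets $C_j\setminus[m]$ are independent and uniform, with sizes $h_j-O(m)$. Since $m=o(\sqrt n)$, the convergence follows from the invariance principle for sampling without replacement \cite[Theorem 24.1]{Bil}.

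Under $\PP_0$, the sequence $(\eta_j(i)-ih_j/n)/(n-i)$ is a martingale. Doob's inequality and \eqref{eq:hoeffding} bound the moments of the supremum over $t\le1/2$. Time reversal handles $t\ge1/2$. The bounds pass to $\PP$ because $\PP_0(E)$ is bounded below.
\end{proof}

\subsection{Moving to an extremal tableau}
Split $[n]$ into consecutive intervals $J_1,\dots,J_q$ with lengths between $m$ and $2m$. For a tableau $T$ in $G$, define $T^\flat$ by replacing each $C_j\cap J_a$ by the initial segment of $J_a$ of the same size. By \eqref{eq:surplus}, the columns of $T^\flat$ are nested, so $T^\flat$ is extremal.

\begin{lemma}\label{lem:straighten}
For every tableau $T$ in $G$, we have $d(T,T^\flat)=O(n\log^2n)$.
\end{lemma}

\begin{proof}
Let $T_a$ be the sequence of columns obtained by making the replacement only in $J_1,\dots,J_a$. Thus $T_0=T$ and $T_q=T^\flat$. Put $J=J_{a-1}\cup J_a$, with $J_0=\emptyset$.

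We claim that the intersections with $J$ of the columns of $T_{a-1}$ are the columns of a semistandard tableau on the alphabet $J$. For $a=1$ this holds because $T$ is a tableau. Let $a>1$. The required inequalities hold at the letters of $J_{a-1}$, because the columns are nested there. By \eqref{eq:surplus}, each column leads the next by at least $0.7gm$ at the end of $J_{a-1}$, and it loses at most $0.2gm$ of this lead on any initial segment of $J_a$. This proves the claim.

The restriction of $T_a$ to $J$ is also a tableau, of the same shape. The action of $e_i$ and $f_i$ depends only on which columns contain $i$ and which contain $i+1$. So the operators with $i,i+1\in J$ act on these restrictions as in their own crystal, and they change no other entries. That crystal is connected. Its diameter is at most $2k|J|^2$, since each $e_i$ lowers the sum of the entries by $1$. Hence $d(T_{a-1},T_a)=O(m^2)$. Summing over the $q\le n/m$ intervals gives the lemma.
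\end{proof}

\subsection{The limit}
Let $T,\widetilde T$ be independent uniform tableaux. The diameter of the crystal is $O(n^2)$. So the event that $T$ or $\widetilde T$ lies outside $G$ contributes $o(1)$ to every moment, and we ignore it. By Lemma~\ref{lem:straighten}, it suffices to study $d(T^\flat,\widetilde T^\flat)$.

Put $h_0=n$, $h_{k+1}=0$, and $\bar p_c=(h_c-h_{c+1})/n$, so that $\bar p_c\to p_c$. Let $N_c(i)$ count the letters $c$ among the first $i$ letters of the weight of $T^\flat$. Define $X^{(n)}_c$ by linear interpolation from
\[N_c(i)=\bar p_c\,i+\sqrt n\,X_c^{(n)}(i/n).\]
Passing from $T$ to $T^\flat$ changes each $\eta_j(i)$ by at most $2m$. Therefore
\[X_c^{(n)}=Y_c^{(n)}-Y_{c+1}^{(n)}+O(m/\sqrt n),\]
where $Y_0^{(n)}=Y_{k+1}^{(n)}=0$. By Lemma~\ref{lem:bridges} and Skorokhod's representation theorem, we may assume that $X_c^{(n)}\to X_c$ uniformly, almost surely, and likewise for $\widetilde T$.

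Fix $c<c'$ and put $R^{(n)}=\bar p_cX^{(n)}_{c'}-\bar p_{c'}X^{(n)}_c$. Let $\tau_a$ be the position of the $a$th letter $c$. Since $N_c(\tau_a)=a$,
\[\bar p_cN_{c'}(\tau_a)=\bar p_{c'}a+\sqrt n\,R^{(n)}(\tau_a/n),\qquad\frac{\tau_a}n=\frac a{n\bar p_c}-\frac{X_c^{(n)}(\tau_a/n)}{\bar p_c\sqrt n}.\]
In \eqref{eq:keys} we have $I_{cc'}=\sum_a|N_{c'}(\tau_a)-\widetilde N_{c'}(\widetilde\tau_a)|$. Hence
\begin{equation}\label{eq:riemann}
n^{-3/2}I_{cc'}=\frac1{n\bar p_c}\sum_{a=1}^{n\bar p_c}\Big|R^{(n)}(\tau_a/n)-\widetilde R^{(n)}(\widetilde\tau_a/n)\Big|\longrightarrow\int_0^1|R(t)-\widetilde R(t)|\,dt,
\end{equation}
where $R=p_cX_{c'}-p_{c'}X_c$. The family $(X_c-\widetilde X_c)_c$ has the same law as $(\sqrt2X_c)_c$. With \eqref{eq:keys}, this proves convergence in distribution.

The middle expression in \eqref{eq:riemann} is at most $\sup|R^{(n)}|+\sup|\widetilde R^{(n)}|$, which has bounded moments of every order by Lemma~\ref{lem:bridges}. So the moments converge too, and Theorem~\ref{thm:rank} follows.

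Expanding $R$ in the independent processes $Y_j$ shows that $R$ is $\sigma_{cc'}$ times a Brownian bridge. A Brownian bridge $Z$ satisfies
\[\E\int_0^1|Z(t)|\,dt=\int_0^1\sqrt{2t(1-t)/\pi}\,dt=\tfrac14\sqrt{\pi/2}.\]
This gives Corollary~\ref{cor:rank}.\qed

\section{Proof of Theorem~\ref{thm:A2}}\label{sec:A2}

Let $S_a$ be the grid graph on $\{(p_1,p_2)\in\Z^2:0\le p_1\le p_2\le a\}$. Its distance is $|p-p'|_1$. Call $p$ \emph{diagonal} if $p_1=p_2$. By the main theorem of \cite{DKK}, the graph $B(a\omega_1+b\omega_2)$ is the subgraph of the Cartesian product $S_a\times S_b$ induced on the pairs $(p,q)$ such that $p$ or $q$ is diagonal. Let $o(p,p')$ be the length of the real interval $[p_1,p_2]\cap[p'_1,p'_2]$, or $0$ if this is empty.

\begin{proposition}\label{prop:A2}
The distance between $(p,q)$ and $(p',q')$ is
\[|p-p'|_1+2\,o(p,p')\,\mathbf 1_{q\ne q'}+|q-q'|_1+2\,o(q,q')\,\mathbf 1_{p\ne p'}.\]
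\end{proposition}

\begin{proof}
A shortest path from $p$ to $p'$ that visits the diagonal has length
\[\min_c\big(|p_1-c|+|p_2-c|+|p'_1-c|+|p'_2-c|\big)=|p-p'|_1+2\,o(p,p').\]
The second component can change only while the first is diagonal, and conversely. This gives the lower bound.

Suppose that $q$ and $q'$ are diagonal. If they are equal, move $p$ directly to $p'$. Otherwise move $p$ to an optimal diagonal point, then $q$ to $q'$, and then the first component to $p'$. If $q$ and $p'$ are diagonal, move $p$ to $p'$ and then $q$ to $q'$. These paths attain the bound, and the remaining cases are symmetric.
\end{proof}

\begin{example}\label{ex:far}
For $b\ge1$, the vertices $((0,a),(0,0))$ and $((0,a),(1,1))$ are at distance $2a+2$, although their coordinates differ by at most $1$.
\end{example}

Put $A=a+1$ and $B=b+1$. We sum the first two terms of Proposition~\ref{prop:A2} over all ordered pairs of vertices. A nondiagonal $p$ occurs in $B$ vertices, and a diagonal $p$ occurs in $B(B+1)/2$ vertices. So, for $1\le j\le a$, there are $Bj(j+B)/2$ vertices with $p_2<j$ and $B(A-j)(A+B+j)/2$ vertices with $p_2\ge j$. The coordinate $p_1$ behaves symmetrically. Hence the first term contributes
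\[B^2\sum_{j=1}^aj(A-j)(j+B)(A+B+j)=\frac{B^2(A^3-A)}{30}\big(4A^2+10AB+5B^2-1\big).\]

If $o(p,p')>0$, then $q$ and $q'$ are diagonal, so there are $B(B-1)$ choices with $q\ne q'$. Exactly $j(A-j)$ intervals $[p_1,p_2]$ contain $[j-1,j]$. Hence the second term contributes
\[2B(B-1)\sum_{j=1}^aj^2(A-j)^2=\frac{B(B-1)(A^5-A)}{15}.\]
These two contributions add up to $w(A,B)$, and the other two terms give $w(B,A)$. The formulas for $\kappa$ follow on dividing by the square of the number $AB(A+B)/2$ of vertices.\qed

\section{Open problems}

Can one take $\epsilon=0$ in Theorem~\ref{thm:runs}, with $K$ depending only on $\g$? The paths in Section~\ref{sec:A2} show that $K=6$ works for $\mathfrak{sl}_3$. By the proof of Corollary~\ref{cor:rational}, a positive answer would make $\sum_\lambda d(B(\lambda))z^\lambda$ itself rational.

We do not have a closed formula for $\kappa(\lambda)$ in general. We also do not know whether the dependence on the residue class $\xi$ in \eqref{eq:DK} persists as $K\to\infty$. One can ask whether the limit in Theorem~\ref{thm:limit} is the distance between two random points for the natural length metric on the continuous crystal of Biane, Bougerol, and O'Connell \cite{BBO}.

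Finally, Theorem~\ref{thm:rank} assumes that the $\theta_j$ are distinct. For columns of equal height, the event $E$ has probability tending to $0$, and the proof of Lemma~\ref{lem:straighten} no longer applies. It would be interesting to find the limit law for rectangular shapes, and its analogues in the other classical types.

\begin{thebibliography}{99}

\bibitem{BK} A.~Berenstein and D.~Kazhdan, \emph{Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases}, Contemp. Math. \textbf{433} (2007).

\bibitem{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. \textbf{143} (2001).

\bibitem{BBO} P.~Biane, P.~Bougerol, and N.~O'Connell, \emph{Continuous crystal and Duistermaat--Heckman measure for Coxeter groups}, Adv. Math. \textbf{221} (2009).

\bibitem{Bil} P.~Billingsley, \emph{Convergence of Probability Measures}, first edition, Wiley, 1968.

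\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, 2005.

\bibitem{BE} R.~Bourn and W.~Q.~Erickson, \emph{Palindromicity of the numerator of a statistical generating function}, arXiv:2307.02652.

\bibitem{Bur} D.~Burago, \emph{Periodic metrics}, Adv. Soviet Math. \textbf{9} (1992).

\bibitem{Clu} R.~Cluckers, \emph{Presburger sets and $p$-minimal fields}, J. Symb. Log. \textbf{68} (2003).

\bibitem{DKK} V.~I.~Danilov, A.~V.~Karzanov, and G.~A.~Koshevoy, \emph{Combinatorics of regular $A_2$-crystals}, J. Algebra \textbf{310} (2007); arXiv:math/0604333.

\bibitem{DFNW} C.~Defant, V.~F\'eray, P.~Nadeau, and N.~Williams, \emph{Wiener indices of minuscule lattices}, arXiv:2304.06113.

\bibitem{FT} V.~F\'eray and P.~Th\'evenin, \emph{Components in meandric systems and the infinite noodle}, arXiv:2201.11572.

\bibitem{Fuj} N.~Fujita, \emph{Polyhedral realizations of crystal bases and convex-geometric Demazure operators}, Selecta Math. \textbf{25} (2019); arXiv:1810.12480.

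\bibitem{Hoe} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963).

\bibitem{KN} Y.~Kanakubo and T.~Nakashima, \emph{Half potential on geometric crystals and connectedness of cellular crystals}, arXiv:1910.06182.

\bibitem{Kas93} M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993).

\bibitem{Kas96} M.~Kashiwara, \emph{Similarity of crystal bases}, Contemp. Math. \textbf{194} (1996).

\bibitem{Lit} P.~Littelmann, \emph{Paths and root operators in representation theory}, Ann. of Math. \textbf{142} (1995).

\bibitem{NakA} T.~Nakashima, \emph{Polyhedral realizations of crystal bases for integrable highest weight modules}, J. Algebra \textbf{219} (1999); arXiv:math/9806085.

\bibitem{NakB} T.~Nakashima, \emph{Polyhedral realizations of crystal bases and braid-type isomorphisms}, Contemp. Math. \textbf{248} (1999); arXiv:math/9906100.

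\bibitem{NZ} T.~Nakashima and A.~Zelevinsky, \emph{Polyhedral realizations of crystal bases for quantized Kac--Moody algebras}, Adv. Math. \textbf{131} (1997).

\bibitem{Pan} P.~Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems \textbf{3} (1983).

\bibitem{Sto} M.~Stoll, \emph{On the asymptotics of the growth of $2$-step nilpotent groups}, J. London Math. Soc. \textbf{58} (1998).

\bibitem{Woo} K.~Woods, \emph{Presburger arithmetic, rational generating functions, and quasi-polynomials}, J. Symb. Log. \textbf{80} (2015).

\end{thebibliography}

\end{document}
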